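\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cube}{\Omega_{\mathrm{cube}}}
\newcommand{\hor}{\Omega_{\mathrm{hor}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{The obstruction to finite local complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Sadun proved that a one-dimensional tiling space is homeomorphic to one with finite local complexity (FLC) exactly when it is strongly expansive and has a totally disconnected transversal. They left the corresponding conjecture in higher dimensions open. We disprove it in every dimension $d\ge2$, using aperiodic, minimal and uniquely ergodic tilings by black and white unit cubes. A second family of counterexamples has no first cohomology at all. We then identify the missing condition, which is the existence of a proper class in $\check H^1(\Omega;\Z^d)$. The three conditions together characterize FLC up to homeomorphism among all tiling spaces that are aperiodic, or minimal, or uniquely ergodic.
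\end{abstract}

\maketitle

\section{Definitions}

Much of the topological theory of tiling spaces assumes {\em finite local complexity} (FLC), meaning that there are only finitely many two-tile patches up to translation. This assumption is not itself topological. Adding labels to the tiles, or changing their shapes, can produce a homeomorphic space with {\em infinite local complexity} (ILC).

Given an ILC space, one therefore wants to know whether a homeomorphism can remove its infinite complexity. In dimension one the answer depends only on the transversal and on expansivity \cite{FS}. We show that in higher dimensions there is a further obstruction, that it is cohomological, and that for aperiodic tilings there are no others.

\subsection{Tiling spaces, flows, and transversals}

We use the tiling spaces of \cite{FS}. Tiles are topological balls in $\R^d$ with labels in a compact metric space. The label determines the support up to translation, and does so continuously. Each tile has a control point, and we assume that it contains a ball of fixed radius about that point. Two tilings are close if, on a large ball around the origin, their tiles can be paired so that supports and labels are close. A {\em tiling space} is a nonempty, closed, translation-invariant set of tilings. It is compact. We write $T\cdot x$ for the translate $T-x$, and $B_r$ for the open ball of radius $r$ about $0$.

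More generally, a {\em flow} is a continuous action of $\R^d$ on a compact metric space $\Omega$. It is {\em aperiodic} if the action is free. A closed set $\Xi\subset\Omega$ is a {\em transversal} if it meets every orbit and, for some $r>0$, the action maps $\Xi\times B_r$ homeomorphically onto an open set. By compactness, $\Xi\cdot B_{R_0}=\Omega$ for some $R_0$. A {\em flow box} is a translate of $Y\cdot B_s$ with $Y$ open in $\Xi$ and $s\le r$, and its {\em plaques} are the corresponding translates of the sets $T\cdot B_s$, $T\in Y$. The transversal of a tiling space consists of the tilings with a control point at the origin.

\begin{dfn}
A flow is {\em strongly expansive} if for every $\eta>0$ there is an $\epsilon>0$ with the following property. If $h$ is a homeomorphism of $\R^d$ with $h(0)=0$, and $\dist(T\cdot x,T'\cdot h(x))<\epsilon$ for all $x$, then $T=T'\cdot x_0$ with $|x_0|<\eta$.
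\end{dfn}

This is the definition of \cite{FS}, phrased so that it does not depend on the metric. (In the tiling metric a small translation $x_0$ moves a tiling by exactly $|x_0|$, so for small $\epsilon$ one can take $\eta=\epsilon$.)

\subsection{Maps to the torus}

Let $\TT^k=\R^k/\Z^k$, and let $f:\Omega\to\TT^k$ be continuous. For each $T$ there is a unique continuous $f_T:\R^d\to\R^k$ with $f_T(0)=0$ and $f(T\cdot x)=f(T)+f_T(x)$. It is jointly continuous in $T$ and $x$, and it satisfies the cocycle identity
\[
f_T(x+y)=f_T(x)+f_{T\cdot x}(y).
\]
The homotopy classes of such maps form the \v Cech cohomology group $\check H^1(\Omega;\Z^k)$. The maps homotopic to $f$ are the maps $f+u$ with $u:\Omega\to\R^k$ continuous, and $(f+u)_T(x)=f_T(x)+u(T\cdot x)-u(T)$.

\begin{dfn}
A map $f:\Omega\to\TT^d$ is {\em proper} if $\inf_T|f_T(x)|\to\infty$ as $|x|\to\infty$. It is {\em straight} if every $f_T$ is a homeomorphism of $\R^d$.
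\end{dfn}

A homotopy changes $f_T$ by a bounded amount, so properness is a property of the class of $f$ in $\check H^1(\Omega;\Z^d)$. The zero class is not proper.

\subsection{Recognizing finite local complexity}

Frank and Sadun showed that conditions (a) and (b) below are necessary for $\Omega$ to be homeomorphic to an FLC space, and that they suffice when $d=1$ \cite[Corollary 3.9]{FS}. In higher dimensions they proved sufficiency under an extra hypothesis: $\Omega$ must already be homeomorphic to a space whose two-tile patches come in finitely many shapes and sizes \cite[Theorem 3.10]{FS}. They formulated the conjecture that (a) and (b) always suffice, expected it to be false, and proposed a modified pinwheel tiling as a probable counterexample. See also the survey \cite{F}. We know of no later resolution.

Our first theorem replaces their geometric hypothesis by a cohomological one. The second shows that this condition cannot be dropped in any dimension above one.

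\begin{thm}\label{main}
Let $\Omega$ be a space of tilings of $\R^d$ that is aperiodic, or minimal, or uniquely ergodic. Then $\Omega$ is homeomorphic to an FLC tiling space if and only if
\begin{enumerate}
\item[(a)] its transversal is totally disconnected,
\item[(b)] it is strongly expansive, and
\item[(c)] $\check H^1(\Omega;\Z^d)$ contains a proper class.
\end{enumerate}
For an arbitrary tiling space these conditions are necessary, and they imply that a finite cover of $\Omega$ is homeomorphic to an FLC tiling space.
\end{thm}

\begin{thm}\label{counter}
For every $d\ge2$ there are aperiodic, minimal, uniquely ergodic and strongly expansive tiling spaces $\cube$ and $\hor$, with Cantor transversals, that are not homeomorphic to any FLC tiling space. Moreover:
\begin{enumerate}
\item $\cube$ has only two prototiles, a black and a white unit cube.
\item $\hor$ has convex tiles and $\check H^1(\hor;\Z)=0$. It is therefore not even homotopy equivalent to an FLC tiling space.
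\end{enumerate}
\end{thm}

Sadun and Williams \cite{SW} proved that every FLC tiling space is homeomorphic to the suspension of a $\Z^d$ subshift, and this is where condition (c) comes from. The closest earlier work on turning a cohomology class into a homeomorphism is that of Julien and Sadun \cite{JS}. For minimal, uniquely ergodic spaces they showed that a class comes from a shape change exactly when its Ruelle--Sullivan matrix \cite{KP} is invertible. Proposition \ref{ue} is a version of their result. Without unique ergodicity the maps $f_T$ need not be asymptotically linear, and we use a different argument.

\subsection{Outline}

In Section \ref{sec-proper} we show that (c) is necessary, and that a straight map would be sufficient. In Section \ref{sec-straight} we deform proper maps into straight ones and prove Theorem \ref{main}. In Section \ref{sec-defects} we show that, when $d\ge2$, a flow can be disconnected without creating any first cohomology. Section \ref{sec-geography} summarizes the resulting picture and what remains open. The two examples of Theorem \ref{counter} are worked out in the Appendix.

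\section{Proper classes}\label{sec-proper}

\begin{lem}\label{qi}
If $f$ is proper, then there is a $K\ge1$ such that, for all $T$, $x$ and $y$,
\[
K^{-1}|x-y|-K\le|f_T(x)-f_T(y)|\le K|x-y|+K.
\]
\end{lem}

\begin{proof}
The upper bound follows from compactness and the cocycle identity, by cutting the segment from $x$ to $y$ into pieces of length at most 1.

Choose $R$ such that $|f_T(x)|>1$ for all $T$ whenever $|x|\ge R$. On the sphere $|x|=R$, the maps $x\mapsto f_T(x)-f_T(-tx)$, $0\le t\le1$, avoid the closed unit ball. They join $f_T$ to an odd map, which has odd degree by Borsuk's theorem. Hence $f_T(B_R)$ contains the closed unit ball. By the cocycle identity, every point within 1 of $f_T(x)$ has a preimage within $R$ of $x$.

Walking from $f_T(x)$ to $f_T(y)$ in steps of length at most 1, we find a $y'$ with $f_T(y')=f_T(y)$ and $|y'-x|\le R(|f_T(x)-f_T(y)|+1)$. The choice of $R$ forces $|y'-y|<R$, and the lower bound follows.
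\end{proof}

\begin{prop}\label{necessary}
A tiling space that is homeomorphic to an FLC tiling space satisfies (a), (b) and (c).
\end{prop}

\begin{proof}
Conditions (a) and (b) are \cite[Lemma 3.2, Theorems 3.6 and 3.7]{FS}. By \cite{SW} there is a homeomorphism $\phi$ from $\Omega$ to the suspension $\Omega'=(X\times\R^d)/\Z^d$ of a subshift $X$. Let $f$ be $\phi$ followed by the projection $\Omega'\to\TT^d$.

Both transversals are totally disconnected, so a path in either space stays in one orbit and lifts uniquely to a path in $\R^d$ starting at 0. Hence $\phi(T\cdot x)=\phi(T)\cdot f_T(x)$, and $\phi^{-1}(\phi(T)\cdot y)=T\cdot b_T(y)$ for a continuous $b_T$ with $b_T(0)=0$. Uniqueness of lifts gives $b_T\circ f_T=\id$.

By uniform continuity there is a $\delta>0$ such that $\phi^{-1}$ sends every plaque of radius $\delta$ into a flow box, and hence into a single plaque. Thus $|b_T(y)|\le2r(1+|y|/\delta)$. Taking $y=f_T(x)$ shows that $f$ is proper.
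\end{proof}

The next statement isolates the final step in the proof of \cite[Theorem 3.10]{FS}.

\begin{prop}\label{sufficient}
A strongly expansive flow with a totally disconnected transversal and a straight map $g$ is homeomorphic to an FLC tiling space.
\end{prop}

\begin{proof}
Put $T*y=T\cdot g_T^{-1}(y)$. This is continuous, since inversion of homeomorphisms of $\R^d$ is continuous in the compact-open topology. It is an action by the cocycle identity, and $g(T*y)=g(T)+y$. So $\Omega$ is homeomorphic to the suspension of the $\Z^d$ action on $X=g^{-1}(0)$.

Choose $\eta>0$ with $|g_T(x)|<1$ for all $T$ and all $|x|<\eta$. If $T$ and $T\cdot x$ both lie in $X$ and $|x|<\eta$, then the integer vector $g_T(x)$ vanishes, so $x=0$. In a small flow box, $X$ therefore projects injectively into $\Xi$. Hence $X$ is totally disconnected.

Let $\epsilon$ correspond to $\eta$ in the definition of strong expansivity. If $T,T'\in X$ and $T*n$ is sufficiently close to $T'*n$ for all $n\in\Z^d$, then $\dist(T*y,T'*y)<\epsilon$ for all $y\in\R^d$. Taking $h=g_{T'}^{-1}\circ g_T$ gives $T=T'\cdot x_0$ with $|x_0|<\eta$, so $T=T'$. An expansive $\Z^d$ action on a totally disconnected compact metric space is conjugate to a subshift. Its suspension is an FLC space of tilings by labeled cubes.
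\end{proof}

\section{Straightening a proper class}\label{sec-straight}

Seen from far away, the maps $f_T$ of Lemma \ref{qi} are close to bi-Lipschitz embeddings. We will glue these embeddings together on a bounded number of large flow boxes. Gluing nearby embeddings by the Edwards--Kirby theorem is a technique from finiteness and stability theorems in geometry \cite{CK,Kap}.

\subsection{Markers}

Call $Y\subset\Xi$ {\em $s$-separated} if $T\cdot x\notin Y$ whenever $T\in Y$ and $0<|x|\le s$. We need a variant of Krieger's marker lemma.

\begin{lem}\label{marker}
There is an $N=N(d)$ with the following property. Suppose that $\Xi$ is totally disconnected, that $\Xi\cdot B_1=\Omega$, and that no point has a nonzero period of length at most $20$. Then there are $20$-separated clopen sets $Y_1,\dots,Y_N\subset\Xi$ with $\bigcup_iY_i\cdot B_3=\Omega$.
\end{lem}

\begin{proof}
Let $N$ exceed the size of every subset of $\overline B_{20}$ whose points are more than 1 apart. Each point of $\Xi$ has a 20-separated neighborhood. Otherwise there would be arbitrarily close returns with $r\le|x|\le20$, and in the limit a period. So we can partition $\Xi$ into finitely many 20-separated clopen sets $Z_j$.

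Start with all $Y_i$ empty and treat the $Z_j$ in turn, keeping each $Y_i$ clopen and 20-separated and their union $Y$ 1-separated. By the choice of $N$, the set $Z_j$ is covered by the open sets
\[
O_0=Y\cdot B_2,\qquad O_i=\Omega\setminus\bigl(Y\cdot\overline B_1\cup Y_i\cdot\overline B_{20}\bigr)\quad(1\le i\le N).
\]
Partition $Z_j$ into clopen pieces subordinate to this cover. Discard the piece in $O_0$, and add the piece in $O_i$ to $Y_i$. The separation properties persist, and at the end $\Xi\subset Y\cdot B_2$.
\end{proof}

\subsection{Gluing}

We use the following form of \cite[Theorem 5.1]{EK}.

\begin{thm}[Edwards--Kirby]\label{EK}
Let $C\subset U\subset\R^d$, with $C$ compact and $U$ open, and let $\epsilon'>0$. There are a $\delta>0$, a compact set $C'\subset U$, and an operation $e\mapsto e^\sharp$, continuous in the compact-open topology, as follows. It takes each embedding $e:U\to\R^d$ with $\sup|e-\id|<\delta$ to an embedding $e^\sharp:U\to\R^d$ with
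\[
e^\sharp=\id\text{ on }C,\qquad e^\sharp=e\text{ off }C',\qquad\sup|e^\sharp-\id|\le\epsilon'.
\]
\end{thm}

\begin{thm}\label{straighten}
Let $\Omega$ be a flow with a totally disconnected transversal, and let $f$ be proper. There is an $L$, depending only on $d$, $R_0$ and the constant $K$ of Lemma \ref{qi}, such that if no point has a nonzero period of length at most $20L$, then $f$ is homotopic to a straight map.
\end{thm}

\begin{proof}
{\em The constants.} Put $\sigma=1/(10N)$ and $\rho_k=4-10k\sigma$, so that $\rho_N=3$. Fix a grid of closed cubes of diameter $\sigma$. There are finitely many sets $C$ that are unions of grid cubes meeting $\overline B_7$. For each, let $U_C\subset B_8$ be its open $\sigma$-neighborhood.

Set $\epsilon_N=1$. Given $\epsilon_{k+1}$, put $\epsilon'_k=\epsilon_{k+1}/(2K)$. Choose $\delta_k\le\min(\epsilon_k',\sigma/10)$ so that Theorem \ref{EK} holds for $\epsilon'_k$ and all the pairs $(C,U_C)$, and put $\epsilon_k=\delta_k/(4K)$. Note that $\epsilon_k\le\epsilon_{k+1}/8$.

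Finally, choose $L\ge R_0$ so large that every continuous $F:\overline B_{10}\to\R^d$ with
\begin{equation}\label{scaled}
K^{-1}|x-y|-K/L\le|F(x)-F(y)|\le K|x-y|+K/L
\end{equation}
is at distance less than $\epsilon_0$ from a $K$-bi-Lipschitz map. This is possible by the Arzel\`a--Ascoli argument: a sequence of such maps with $F(0)=0$ and $L\to\infty$ has a subsequence converging uniformly to a $K$-bi-Lipschitz map.

{\em The induction.} Put $F_T(x)=L^{-1}f_T(Lx)$, which satisfies (\ref{scaled}). For the rest of the proof we rescale the action, writing $T\cdot x$ for $T\cdot(Lx)$. Lemma \ref{marker} then provides $Y_1,\dots,Y_N$. Let
\[
D_k(T)=\min\bigl(5,\ \inf\{|x|:T\cdot x\in Y_1\cup\dots\cup Y_k\}\bigr).
\]
This function is continuous, because the $Y_i$ are clopen in $\Xi$, and it is 1-Lipschitz along orbits.

For a continuous $u:\Omega\to\R^d$, put $G_T(x)=F_T(x)+u(T\cdot x)$. Say that $u$ is {\em good at $T$} if $G_T$ is injective near 0. By the cocycle identity, $u$ is good at $T\cdot x$ exactly when $G_T$ is injective near $x$.

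We will construct $u_k$ that is good on $\{D_k<\rho_k\}$ and has $|u_k|\le\epsilon_k$. Then $u_N$ is good everywhere, and each of its maps $G_T$ is a local homeomorphism by invariance of domain. Since $G_T(x)\to\infty$ as $x\to\infty$, it is a covering of $\R^d$, and hence a homeomorphism. So $f+Lu_N$ is straight. Start with $u_0=0$, suppose that $u_k$ is given, and let $G_T$ refer to $u_k$.

{\em Local models.} For $T_0\in Y_{k+1}$, choose a $K$-bi-Lipschitz $h:\overline B_{10}\to\R^d$ with $|F_{T_0}-h|<\epsilon_0$. Let $C$ be the union of the grid cubes that meet
\[
\{x\in\overline B_7:D_k(T_0\cdot x)\le\rho_k-9\sigma\}.
\]
For $T$ near $T_0$ we have $|F_T-h|<\epsilon_0$ and $|D_k(T\cdot x)-D_k(T_0\cdot x)|<\sigma$ on $\overline B_{10}$. Partition $Y_{k+1}$ into finitely many clopen sets, on each of which a single choice of $T_0$, $h$ and $C$ serves.

For $x\in B_9$, invariance of domain shows that $h(B_{10})$ contains the ball of radius $1/K$ about $h(x)$. Since $|G_T-h|\le2\epsilon_k<1/K$, the map $e_T=h^{-1}\circ G_T$ is defined on $B_9$, and
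\[
|e_T-\id|\le2K\epsilon_k<\delta_k\le\sigma/10.
\]

We claim that $e_T$ is an embedding on $U_C$. Let $x\in U_C$. On the ball of radius $\sigma$ about $x$ we have $D_k(T\cdot x')<\rho_k$, so $e_T$ is a local homeomorphism there, and its local degrees all have the same sign. On the ball of radius $\sigma/2$ about $x$, the straight homotopy to the identity shows that $e_T$ has degree 1 over the point $e_T(x)$. So $x$ is the only preimage in that ball. Any preimage lies within $\sigma/5$ of $x$, which proves the claim.

{\em The modification.} Apply Theorem \ref{EK} to $e_T|_{U_C}$, and extend $e_T^\sharp$ to $B_9$ by $e_T$. The result is locally injective wherever $e_T$ is. Take a continuous $\chi:\R^d\to[0,1]$ that is 1 on $B_5$ and 0 outside $B_6$, and put
\[
e_T^*=\chi\,\id+(1-\chi)e_T^\sharp.
\]
This is the identity on $B_5\cup C$, equals $e_T$ outside $B_8$, and is within $\epsilon'_k$ of the identity.

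It is also injective near every $x\in B_9$ with $D_k(T\cdot x)<\rho_{k+1}$. Indeed, if $|x|<7$ then such an $x$ is interior to $C$, while if $|x|\ge7$ then $e_T^*=e_T^\sharp$ near $x$.

Since $Y_{k+1}$ is clopen and 20-separated, the action embeds $Y_{k+1}\times B_9$ as an open subset of $\Omega$. On that subset define
\[
u_{k+1}(T\cdot x)=h(e_T^*(x))-F_T(x),
\]
and let $u_{k+1}=u_k$ elsewhere. The two functions differ only on the compact set $Y_{k+1}\cdot\overline B_8$, so $u_{k+1}$ is continuous. It is bounded by $\max(\epsilon_k,K\epsilon'_k+\epsilon_0)\le\epsilon_{k+1}$. It is good on $Y_{k+1}\cdot B_5$ and on $\{D_k<\rho_{k+1}\}$, and these two sets cover $\{D_{k+1}<\rho_{k+1}\}$.
\end{proof}

\subsection{Unique ergodicity}

Given an invariant probability measure $\mu$, the {\em Ruelle--Sullivan matrix} of $f:\Omega\to\TT^k$ is the linear map $A_fx=\int f_T(x)\,d\mu(T)$. It depends only on the class of $f$.

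\begin{prop}\label{ue}
Let $\Omega$ be a uniquely ergodic flow. A map $f:\Omega\to\TT^d$ is proper if and only if $A_f$ is invertible, and in that case it is homotopic to a straight map.
\end{prop}

\begin{proof}
Let $\psi$ be a compactly supported probability density. Adding $u(T)=\int\psi(y)f_T(y)\,dy$ to $f$ replaces $f_T(x)$ by $\int\psi(y)f_T(x+y)\,dy$, up to a constant. With $\psi$ smooth, this lets us assume that $f_T$ has derivative $Df(T\cdot x)$ at $x$, where $Df$ is continuous on $\Omega$ and has mean $A_f$.

Now repeat the operation with $\psi$ uniform on a large ball. By unique ergodicity we get homotopic maps $g$ with $Dg$ uniformly as close to $A_f$ as we like. If $A_f$ is invertible, the maps $g_T$ are then uniformly bi-Lipschitz homeomorphisms of $\R^d$. If $A_fv=0$ with $v\ne0$, then $f_T(tv)=o(t)$, and $f$ is not proper by Lemma \ref{qi}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

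Necessity is Proposition \ref{necessary}. Assume (a), (b) and (c), and let $f$ be proper. By Proposition \ref{sufficient} it is enough to find a straight map. Theorem \ref{straighten} provides one if $\Omega$ is aperiodic, and Proposition \ref{ue} does so if $\Omega$ is uniquely ergodic.

{\em Minimal spaces.} All tilings have the same discrete group $\Gamma$ of periods. Let $V$ be its span. For $\gamma\in\Gamma$ the integer vector $f_T(\gamma)$ is continuous in $T$ and constant on orbits, hence constant. It extends to a linear map $A:V\to\R^d$, which is injective by Lemma \ref{qi}. After adding to $f$ the average of $f_T(v)-Av$ over $v\in V/\Gamma$, we have
\[
f_T(x+v)=f_T(x)+Av\qquad(v\in V).
\]
If $V=\R^d$, then $f$ is straight.

Otherwise, the quotient $\Omega/V$ by the compact group $V/\Gamma$ is an aperiodic flow under $\R^d/V$. It has a totally disconnected transversal, namely the image of a small nonempty clopen set $Y\subset\Xi$. To see this, note that $\R^d/\Gamma$ acts freely, so compactness shows that $Y\times(B_r\cap V^\perp)\times V/\Gamma$ embeds in $\Omega$ when $Y$ is small. The image is open, and it meets every orbit by minimality.

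The subspace $AV$ is rational, and $f$ descends to a proper map $\bar f$ from $\Omega/V$ to the torus $\R^d/(AV+\Z^d)$. By Theorem \ref{straighten}, some $\bar f+\bar u$ is straight. Lift $\bar u$ to a $V$-invariant function $u:\Omega\to\R^d$. Then $(f+u)_T$ induces a bijection $\R^d/V\to\R^d/AV$ and maps each coset of $V$ bijectively to a coset of $AV$. So $f+u$ is straight.

{\em Arbitrary spaces.} Consider the finite cover
\[
\Omega_n=\{(T,z)\in\Omega\times\TT^d:nz=f(T)\},\qquad(T,z)\cdot x=(T\cdot x,\ z+f_T(x)/n).
\]
It inherits (a) and (b), and the pullback of $f$ is proper, with $K$ and $R_0$ unchanged. A nonzero period $x$ of $(T,z)$ has $f_T(x)\in n\Z^d$. This vector is nonzero, because $f_T(jx)=jf_T(x)$ for all integers $j$ and $f$ is proper. Hence $K|x|+K\ge n$. For large $n$, Theorem \ref{straighten} and Proposition \ref{sufficient} apply to $\Omega_n$. \qed

\section{Extensions with finitely many defects}\label{sec-defects}

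Our counterexamples start from a flow on a manifold with too little first cohomology, and disconnect it as one disconnects a circle to obtain a Sturmian shift. In dimension one this procedure can create new classes. The next theorem says that in higher dimensions it cannot, provided that each orbit is cut a bounded number of times. (For related comparisons of a tiling space with its maximal equicontinuous factor, see \cite{BKS}.)

Throughout this section, $\pi:\Omega\to M$ is a continuous, equivariant surjection from a tiling space to a flow.

\begin{thm}\label{defects}
Let $d\ge2$. Suppose there are $n$ and $\rho_0$ such that any two tilings in the same fiber of $\pi$ agree outside a union of $n$ balls of radius $\rho_0$. Then every continuous $f:\Omega\to\TT^k$ is homotopic to $F\circ\pi$ for some continuous $F:M\to\TT^k$.
\end{thm}

\begin{proof}
We may take $k=1$. Let $\mathcal R$ be the compact set of pairs $(T,T')$ with $\pi(T)=\pi(T')$. For such a pair put $\Delta(x)=f(T\cdot x)-f(T'\cdot x)\in\R/\Z$, and let $|\Delta|$ denote its distance from 0. By uniform continuity of $f$, we have $\Delta(x)\to0$ at infinity. Moreover $|\Delta|<1/4$ outside $n$ balls of a radius $\rho$ that does not depend on the pair.

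The complement of a ball in $\R^d$ is connected, so $\Delta$ has a unique continuous real lift that tends to 0 at infinity. Let $\tau(T,T')$ be its value at the origin. Its value at $x$ is then $\tau(T\cdot x,T'\cdot x)$, and uniqueness gives $\tau(T,T')+\tau(T',T'')=\tau(T,T'')$.

We show that $\tau$ is continuous on $\mathcal R$. Choose $S$ so large that $n$ balls of radius $\rho$, centered at distance at least $S-\rho$ from a point, cannot block all rays from that point. Suppose that $|\Delta|<1/4$ on the closed ball of radius $S$ about $x_0$. Then $|\Delta|<1/4$ along some whole ray from $x_0$, so $\tau(T\cdot x_0,T'\cdot x_0)$ is the lift of $\Delta(x_0)$ that lies in $(-1/4,1/4)$. Every pair admits such an $x_0$, and the same $x_0$ works for all nearby pairs. Continuity now follows from
\[
\tau(T,T')=\tau(T\cdot x_0,T'\cdot x_0)-f_T(x_0)+f_{T'}(x_0).
\]

For $m\in M$, pick $T_m\in\pi^{-1}(m)$. Up to a constant, $\tau(\,\cdot\,,T_m)$ is a real lift of $f$ on $\pi^{-1}(m)$. It extends to a real lift $u_m$ of $f$ on $\pi^{-1}(U_m)$, for some neighborhood $U_m$ of $m$. On pairs in $\mathcal R$ lying over $U_m$, the function
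\[
u_m(T)-u_m(T')-\tau(T,T')
\]
is continuous and integer-valued, and it vanishes over $m$. After shrinking $U_m$ it vanishes identically.

Take a finite partition of unity $\{\chi_m\}$ on $M$ subordinate to the $U_m$, and put $u=\sum(\chi_m\circ\pi)u_m$. Then $u(T)-u(T')=\tau(T,T')$ on $\mathcal R$. So $f-u$ is constant on the fibers of $\pi$, and it descends to a continuous $F$.
\end{proof}

The remaining properties of the examples will come from two lemmas.

\begin{lem}\label{almost}
Let $M$ be aperiodic, minimal and uniquely ergodic. Suppose that $\pi$ is one-to-one over a Borel set $M_0$ of full measure, and that $\pi^{-1}(M_0)$ is dense. Then $\Omega$ is aperiodic, minimal and uniquely ergodic, and $\Xi$ has no isolated points.
\end{lem}

\begin{proof}
Aperiodicity is inherited from $M$. A nonempty closed invariant set maps onto $M$, so it contains $\pi^{-1}(M_0)$ and is all of $\Omega$. An invariant measure projects to the invariant measure of $M$, so it is carried by $\pi^{-1}(M_0)$ and is determined there. An isolated point of $\Xi$ would have an open orbit. By minimality, $\Omega$ would then be homeomorphic to $\R^d$, which is not compact.
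\end{proof}

\begin{lem}\label{expansive}
Let $M$ be aperiodic. Then $\Omega$ is strongly expansive provided that, for some $\epsilon_0>0$:
\begin{enumerate}
\item[(i)] if $T,T'\in\Xi$, and $h$ is a homeomorphism of $\R^d$ with $|h(0)|<\epsilon_0$ and $\dist(T\cdot x,T'\cdot h(x))<\epsilon_0$ for all $x$, then $\pi(T)=\pi(T')$;
\item[(ii)] if $\pi(T)=\pi(T')$ and $\dist(T\cdot x,T'\cdot x)<\epsilon_0$ for all $x$, then $T=T'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T,T',h,\epsilon$ be as in the definition of strong expansivity. Call a quantity small if it tends to 0 uniformly with $\epsilon$. Choose $c$ with $T\cdot c\in\Xi$. Then $T'\cdot c'\in\Xi$ for some $c'$ with $c'-h(c)$ small. Applying (i) with $k(x)=h(c+x)-c'$ shows that $T\cdot c$ and $T'\cdot c'$ lie over the same point $m$.

The distance from $m\cdot x$ to $m\cdot k(x)$ is small for all $x$. On the other hand, for each $\eta>0$ the translations of length exactly $\eta$ move all points of $M$ by a definite amount, by compactness and aperiodicity. So the continuous function $k(x)-x$, which is small at 0, is small everywhere. Now (ii) gives $T\cdot c=T'\cdot c'$, and $c-c'=k(-c)+c$ is small.
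\end{proof}

\section{Geography of the obstruction}\label{sec-geography}

In dimension one, a tiling space with a totally disconnected transversal is a suspension over that transversal, so (c) holds automatically. The only remaining obstacle to FLC is a lack of expansivity, as in the solenoid. In higher dimensions (c) is an independent condition.

For a uniquely ergodic space this condition is measured by one integer: the dimension of the subspace of $(\R^d)^*$ spanned by the $A_f$, as $f$ ranges over maps to the circle. By Proposition \ref{ue}, (c) holds exactly when this dimension is $d$. It is $d-1$ for $\cube$ and $0$ for $\hor$. The proof of Proposition \ref{necessary} also shows that neither space is homeomorphic to the suspension of any $\Z^d$ action on a Cantor set.

Two questions are not settled here. For a space that contains periodic tilings and is neither minimal nor uniquely ergodic, we do not know whether the finite cover in Theorem \ref{main} is needed. Nor do we decide the status of the particular pinwheel hybrid proposed in \cite{FS}.

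\appendix
\section{Examples}

In this appendix we fix $d\ge2$ and prove Theorem \ref{counter}.

\subsection{Sliding cubes}

In this example the cubes lie in rows that slide past one another, and the colors in each row record how far the rows have slid.

Choose real numbers $\beta,\alpha_1,\alpha_2,a_3,\dots,a_d$ that are algebraically independent over $\Q$. On $\TT^4$, with coordinates $z=(s,y,\theta_1,\theta_2)$, consider the commuting maps
\begin{align*}
\phi_tz&=(s+t,\ y+\beta t,\ \theta_1,\ \theta_2),&&t\in\R,\\
S_2z&=(s+\theta_1,\ y+\theta_2,\ \theta_1+\alpha_1,\ \theta_2+\alpha_2),\\
S_kz&=(s,\ y+a_k,\ \theta_1,\ \theta_2),&&3\le k\le d.
\end{align*}
For $j=(j_2,\dots,j_d)\in\Z^{d-1}$ write $S^j=S_2^{j_2}\cdots S_d^{j_d}$. Let $M$ be the quotient of $\TT^4\times\R^{d-1}$ by $(z,v+j)\sim(S^jz,v)$, with the action
\[
[z,v]\cdot(t,v')=[\phi_tz,\ v+v'].
\]

\begin{lem}\label{base}
The flow $M$ is aperiodic, minimal and uniquely ergodic. For every continuous $F:M\to\TT^k$, the function $F_m(te_1)$ is bounded in $m$ and $t$.
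\end{lem}

\begin{proof}
If $S^j\phi_tz=z$, then the $\theta$ coordinates give $j_2=0$, the $s$ coordinate gives $t\in\Z$, and the $y$ coordinate gives $t=0$ and $j=0$. So $M$ is aperiodic.

Invariant measures on $M$ correspond to measures on $\TT^4$ invariant under the $\phi_t$ and the $S_k$. Such a measure is invariant under all translations of $(s,y)$, since $\beta$ is irrational. Its $\theta$ marginal is invariant under the minimal rotation by $(\alpha_1,\alpha_2)$. So it is Haar measure. Unique ergodicity and full support imply minimality.

For the last statement take $k=1$. On $\TT^4\times\{0\}$ we can write
\[
F=p_1s+p_2y+q_1\theta_1+q_2\theta_2+u(z),
\]
with integers $p_i,q_i$ and a continuous real function $u$. Sliding $v$ through one unit shows that this map is homotopic to its composition with $S_2$. Composition with $S_2$ adds $p_i$ to $q_i$, so $p_1=p_2=0$. Hence $F_{[z,0]}(te_1)=u(\phi_tz)-u(z)$ is bounded. Every point of $M$ is a bounded translate of some $[z,0]$.
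\end{proof}

\subsubsection{The tilings}

Let $\Sigma=\{[z,0]:s=0\}\cong\TT^3$. For $m\in M$, center a unit cube at every $x$ with $m\cdot x\in\Sigma$. These cubes tile $\R^d$, in complete rows parallel to $e_1$. At the center of a cube, evaluate the coordinates
\[
\psi_0=y,\qquad\psi_1=y+\theta_1,\qquad\psi_2=y+\theta_2
\]
of the point $m\cdot x\in\Sigma$. Call the cube {\em singular} if some $\psi_i$ is $0$ or $1/2$. A color $(b_0,b_1,b_2)\in\{0,1\}^3$ is {\em allowed} on the cube if $b_i=1$ whenever $\psi_i\in(0,1/2)$, and $b_i=0$ whenever $\psi_i\in(1/2,1)$.

\begin{lem}\label{six}
Every $m\in M$ has at most six singular cubes.
\end{lem}

\begin{proof}
Take $m=[z,0]$ and lift $z$ to $\R^4$. The cubes in row $j$ are centered at the points $(n-s_j,j)$ with $n\in\Z$, where $s_j=s+j_2\theta_1+\binom{j_2}{2}\alpha_1$. At such a center,
\[
\psi_i=c_i+c_i'j_2+Aj_2^2+n\beta+\sum_{k\ge3}j_ka_k,\qquad A=\frac{\alpha_2-\beta\alpha_1}{2},
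\]
where the real numbers $c_i,c_i'$ depend only on $z$. The numbers $1,\beta,A,a_3,\dots,a_d$ are linearly independent over $\Q$.

Fix $i$, and consider the pairs $(n,j)$ for which $\psi_i$ is rational. By independence, two such pairs with the same $j_2$ coincide. If three different values of $j_2$ occurred, the second divided difference would express $A$ as a rational combination of $1$, $\beta$ and the $a_k$. So there are at most two such pairs for each $i$.
\end{proof}

The points with no singular cube form an invariant Borel set $M_0$ of full measure. Each of them has just one allowed coloring. Let $\Omega$ be the closure of the resulting set of tilings by eight colored cubes. By compactness of $M$, every $T\in\Omega$ is an allowed coloring of the cubes of some $m\in M$.

Each $\psi_i$ increases by $\beta$ from one cube of a row to the next. For any two distinct points of the circle, some multiple of $\beta$ carries the first into $(0,1/2)$ and the second into $(1/2,1)$. Therefore {\em the sequence of colors along a single row determines the point of $\Sigma$ at each of its cubes}.

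In particular, $T$ determines $m$. The map $\pi(T)=m$ has a closed graph, so it is continuous, and it is onto because $M$ is minimal. Lemma \ref{almost} applies. By Lemma \ref{six}, two tilings in the same fiber differ in at most six tiles.

\subsubsection{Transversal and expansivity}

On a connected subset of $\Xi$, the sequence of colors in the row through the origin is constant. Such a subset lies in a fiber of $\pi$, which is finite. So $\Xi$ is totally disconnected, and hence a Cantor set.

Condition (ii) of Lemma \ref{expansive} holds because distinct tilings in one fiber give different colors to the same cube. For (i), take $\epsilon_0<1/10$ so small that, for tilings within $\epsilon_0$ of each other, each cube centered in $B_1$ has a partner of the same color centered within $1/10$ of it.

Put $k(t)=h(te_1)-te_1$, and let $n$ be an integer nearest to $t$. Then $T'$ has a cube centered within $1/10$ of $ne_1+k(t)$, with the color of the cube of $T$ at $ne_1$. If $|k(t)|\le1/4$, this can only be the cube of $T'$ at $ne_1$, and so $|k(t)|\le1/10$. By continuity this holds for all $t$. The rows of $T$ and $T'$ through the origin thus have the same colors, and $\pi(T)=\pi(T')$. Hence $\Omega$ is strongly expansive.

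\subsubsection{The obstruction}

By Theorem \ref{defects}, every $f:\Omega\to\TT^d$ is homotopic to a map pulled back from $M$. By Lemma \ref{base}, $f_T(te_1)$ is bounded. There is no proper class, so by Proposition \ref{necessary}, $\Omega$ is not homeomorphic to an FLC tiling space.

To get down to two colors, cut each cube into nine equal slabs perpendicular to $e_1$, and color them
\[
1,\ 1,\ 0,\ b_0,\ 0,\ b_1,\ 0,\ b_2,\ 0.
\]
The word $11$ occurs only at the start of an original cube, so this recoding is a topological conjugacy. Stretching by a factor of 9 along $e_1$ turns the slabs into unit cubes. The resulting space $\cube$ has all the properties established for $\Omega$. This proves part (1) of Theorem \ref{counter}.

\subsection{A tiling space with no first cohomology}

Let $G=SL_{d+1}(\R)$, let $\Gamma\subset G$ be a cocompact lattice \cite{Bor}, and let $M=\Gamma\backslash G$. For a row vector $x\in\R^d$ put
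\[
n(x)=\begin{pmatrix}1&x\\0&I\end{pmatrix},\qquad m\cdot x=m\,n(x),\qquad\mathcal N=n(\R^d).
\]
The group $\mathcal N$ is the horospherical subgroup contracted by conjugation with $a_t=\operatorname{diag}(e^{dt},e^{-t},\dots,e^{-t})$. We need three facts about $M$.

First, a nontrivial horospherical subgroup of a connected simple Lie group with finite center acts minimally and uniquely ergodically on every quotient by a cocompact lattice \cite{Bow,EP,V}. The invariant measure is Haar measure.

Second, $M$ is aperiodic. If $n(x)\ne1$ fixed $m$, then $n(e^{-(d+1)t}x)$ would fix $ma_t$ for every $t$. But $M$ has positive injectivity radius.

Third, $H^1(M;\Z)=0$. Since $d+1\ge3$, the group $\Gamma$ has property (T), and hence finite abelianization \cite{BHV}. The group $\pi_1(M)$ is an extension of $\Gamma$ by $\pi_1(G)=\Z/2$, so it has no nonzero homomorphism to $\Z$.

\subsubsection{A generic window}

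Let $P\subset G$ be the subgroup of matrices whose first row is $(\lambda,0,\dots,0)$ with $\lambda>0$, and let $q=\dim P$. The map $(p,x)\mapsto p\,n(x)$ is a diffeomorphism from $P\times\R^d$ onto an open subset of $G$.

Choose a coordinate ball $O$ about the identity in $P$, and an $r>0$, so that $O\,n(B_r)$ projects injectively to $M$. Lie groups have no small subgroups, so we may also assume that $O^{-1}O$ contains no nontrivial subgroup.

Identify $O$ with a ball about 0 in $\R^q$. Let $\varphi$ be a polynomial of degree at most $q$ that is close to $|w|^2-\kappa^2$, where $\kappa>0$ is small. Then $W=\{w\in O:\varphi(w)\le0\}$ is a compact ball with smooth boundary. The next lemma is a general position argument of the kind used for small boundaries in \cite{Lin}.

\begin{lem}\label{generic}
For almost every such $\varphi$, each orbit in $M$ contains at most $q$ points $\Gamma w$ with $w\in\partial W$.
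\end{lem}

\begin{proof}
Suppose that $w_0,\dots,w_q\in O$ are distinct and that the points $\Gamma w_i$ lie on one orbit. Then $w_i$ is the $P$-component of $\gamma_iw_0$ for some $\gamma_i\in\Gamma$. Fix one of the countably many tuples $(\gamma_1,\dots,\gamma_q)$. The $w_i$ are then smooth functions of $w_0$, defined and distinct on an open subset of $O$.

Polynomials of degree at most $q$ take arbitrary values at $q+1$ distinct points. So the pairs $(w_0,\varphi)$ with $\varphi(w_0)=\dots=\varphi(w_q)=0$ form a submanifold of codimension $q+1$. Its dimension is less than that of the space of polynomials, so its projection to that space has measure zero.
\end{proof}

\subsubsection{The tilings}

Fix such a $\varphi$, and put
\[
\Lambda^-(m)=\{x:m\cdot x\in\Gamma\operatorname{int}W\},\qquad\Lambda^+(m)=\{x:m\cdot x\in\Gamma W\}.
\]
Distinct points of $\Lambda^+(m)$ are at least $r$ apart. By minimality and compactness, $\Lambda^-(m)$ is relatively dense, uniformly in $m$. The two sets differ in at most $q$ points. They coincide on an invariant Borel set $M_0$ of full measure, because $\partial W$ is a null set in $P$.

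Let $\hor$ be the closure of $\{(m,\Lambda^+(m)):m\in M_0\}$, where point sets carry the topology of local Hausdorff convergence. Every $(m,\Lambda)\in\hor$ satisfies $\Lambda^-(m)\subset\Lambda\subset\Lambda^+(m)$.

We regard $(m,\Lambda)$ as the tiling by the Vorono\"{\i} cells of $\Lambda$. The cell of $x$ has control point $x$. It is labeled by its shape relative to $x$ and by the point $w\in W$ with $m\cdot x=\Gamma w$. These tiles are convex, have bounded diameter, and vary continuously. The tiling determines $(m,\Lambda)$, so $\hor$ is a tiling space.

Lemma \ref{almost} applies to $\pi(m,\Lambda)=m$. The fibers of $\pi$ are finite, and two tilings in one fiber agree outside $q$ balls of bounded radius. Theorem \ref{defects} therefore gives
\[
\check H^1(\hor;\Z)=0.
\]
Every FLC tiling space has a proper class, and hence nonzero first cohomology. So $\hor$ is not homotopy equivalent to one.

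\subsubsection{Transversal and expansivity}

A point of $\Xi$ has the form $T=(\Gamma w,\Lambda)$ with $w\in W$ and $0\in\Lambda$. Say that $\gamma\in\Gamma$ {\em occurs} in $T$ if $\gamma w\,n(x)\in W$ for some $x\in\Lambda$. Since $O\,n(B_r)$ projects injectively to $M$,
\begin{equation}\label{snap}
x\in\Lambda\ \text{ and }\ \gamma w\,n(x)\in O\,n(B_r)\quad\Longrightarrow\quad\gamma w\,n(x)\in W.
\end{equation}
It follows that the occurrence of $\gamma$ is an open condition on $\Xi$. It is also closed, because $W$ is compact and $x$ can be read off continuously from the first row of $\gamma w$.

\begin{lem}\label{code}
Let $T=(\Gamma w,\Lambda)$ and $T'=(\Gamma w',\Lambda')$ lie in $\Xi$. If every $\gamma$ that occurs in $T$ also occurs in $T'$, then $w=w'$.
\end{lem}

\begin{proof}
Write $w'=wg$ with $g=\left(\begin{smallmatrix}\lambda&0\\c&B\end{smallmatrix}\right)\in P$. For each $x\in\Lambda^-(\Gamma w)$ there is a $\gamma$ with $u=\gamma w\,n(x)\in\operatorname{int}W$. This $\gamma$ occurs in $T$, and hence in $T'$. So
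\[
u\,n(-x)\,g=\gamma w'\in W\mathcal N.
\]
The elements of $W\mathcal N$ have bounded first columns, and the upper left entry of $n(-x)g$ is $\lambda-xc$. The linear function $x\mapsto xc$ is thus bounded on a relatively dense set, so $c=0$.

Now $g$ normalizes $\mathcal N$, so $ug\in W\mathcal N\cap P=W$. By minimality, the points $u$ that arise are dense in $W$. Hence $Wg\subset W$. All positive powers of $g$, and therefore all powers, lie in $W^{-1}W\subset O^{-1}O$. So $g=1$.
\end{proof}

On a connected subset of $\Xi$ the set of elements that occur is constant. By Lemma \ref{code} such a subset lies in one finite fiber. So $\Xi$ is totally disconnected, and hence a Cantor set.

Condition (ii) of Lemma \ref{expansive} holds because distinct subsets of $\Lambda^+(m)$ differ by a point that is at least $r$ away from all the others.

For (i), let $T$, $T'$ and $h$ be given with $\epsilon_0$ small, and put
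\[
g(x)=n(-x)\,w^{-1}w'\,n(h(x)).
\]
This is continuous in $x$ and close to the identity at $x=0$. Right multiplication by $g(x)$ carries $\pi(T\cdot x)$ to the nearby point $\pi(T'\cdot h(x))$. Since $M$ has positive injectivity radius, $g(x)$ stays uniformly close to the identity for all $x$.

Suppose that $\gamma$ occurs in $T$, with $u=\gamma w\,n(x)\in W$ and $x\in\Lambda$. Then $\Lambda'$ has a point $x'$ close to $h(x)$, and
\[
\gamma w'\,n(x')=u\,g(x)\,n(x'-h(x))
\]
is close to $W$. By (\ref{snap}), $\gamma$ occurs in $T'$. Lemma \ref{code} now gives $\pi(T)=\pi(T')$, so $\hor$ is strongly expansive. This proves part (2) of Theorem \ref{counter}.

\end{document}
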